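\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{d_S}
\newcommand{\boxsum}{\boxplus}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{frontmatter}

\title{An extension theorem for subspace codes and the Braun--Etzion--Vardy
conjecture on complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

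\begin{abstract}
We prove that every distance-preserving map from an arbitrary subspace code into
$\PP_q(n)$ agrees with a single collineation or duality outside a proportion
$q^{-\min(k,n-k)+O(\sqrt n)}$ of the $k$-dimensional subspaces, for all $k$ at
once. The main term of the exponent is best possible. We give two applications,
valid over every finite field once $n$ exceeds an absolute constant. The first
determines the largest subsets of $\PP_q(n)$ that carry a complement. The answer
conjectured by Braun, Etzion and Vardy (2013) is correct unless $n$ is even and
$q^{n/2}\equiv1\pmod4$, and is wrong in that case. The second shows that a
subspace code with a translation-invariant abelian group law has at most
$q^{\lfloor n^2/4\rfloor}$ codewords, with equality only for a lifted matrix
space.
\end{abstract}

\begin{keyword}
Subspace codes \sep Extension theorem \sep Chow's theorem \sep
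Complements in projective space \sep Linear subspace codes \sep Gram matrix
\MSC[2020] 94B60 \sep 51E20 \sep 05E30
\end{keyword}

\end{frontmatter}

%=====================================================================
\section{Introduction}
\label{sec:intro}
%=====================================================================
Write $\PP_q(n)$ for the set of subspaces of $V=\F_q^n$ and $\G_q(n,k)$ for the
set of those of dimension $k$. A \emph{subspace code}~\cite{KK} is a subset of
$\PP_q(n)$, regarded as a metric space under
\[
 \dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y).
\]
We call a map $f:\C\to\PP_q(n)$ an \emph{isometry} if it preserves $\dist$. An
\emph{automorphism} of $\PP_q(n)$ is either a \emph{collineation}, induced by a
semilinear bijection of $V$, or a \emph{duality}, which is a collineation
composed with $X\mapsto X^\perp$. Automorphisms are isometries.

The binary Hamming space has a complement and an addition, both compatible with
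its metric. Braun, Etzion and Vardy~\cite{Braun} asked how much of $\PP_q(n)$ can
carry such operations, and made a conjecture for each. For addition with
identity $\{0\}$ they conjectured the bound $2^n$ over $\F_2$, which Pai~\cite{Pai}
has now proved. For complements they made the following definition: a
\emph{complement} on $\U\subseteq\PP_q(n)$ is an isometry $f:\U\to\U$ with
$f(f(X))=X$ and $X\oplus f(X)=V$ for all $X\in\U$. They conjectured
\cite[Section~2]{Braun} that the largest such $\U$ is
\[
 \mathcal V_q(n)=\{X\in\PP_q(n):X\cap X^\perp=0\},
\]
the set of LCD codes of length $n$. Their evidence was a bound on the number of
one-dimensional members of $\U$ for $q=2$, and we know of no later progress. They
also noted \cite[Remark~2]{Braun} that if the identity need not be $\{0\}$, then
the row spaces of the matrices $[I_k\mid M]$ form a linear code with
$q^{k(n-k)}$ codewords.

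Behind these problems lies one question: which isometries can a large set of
subspaces have? For linear maps of linear codes in Hamming space the answer is
the MacWilliams extension theorem, and nonlinear versions are known for codes
containing designs~\cite{AS}. For subspaces there is Chow's theorem~\cite{Chow}
on the isometries of a whole Grassmannian. It has been extended to isometric
embeddings~\cite{Pankov} and to the graph of nondegenerate codes~\cite{KP}, by
arguments that analyse the maximal cliques of a specific graph. In the closely
related rank metric, the extension property fails in many ways~\cite{GS}. Our main
result makes no assumption on the code or on the isometry. Put
$\bar k=\min(k,n-k)$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $K$ with the following property. For every
$\C\subseteq\PP_q(n)$ and every isometry $f:\C\to\PP_q(n)$ there is an
automorphism $\sigma$ of $\PP_q(n)$ such that, for all $k$,
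\[
 \bigl|\{X\in\C\cap\G_q(n,k):f(X)\ne\sigma X\}\bigr|
 \le q^{-\bar k+K\sqrt n}\,|\G_q(n,k)|.
\]
\end{theorem}

The term $-\bar k$ cannot be improved (Example~\ref{ex:sharp}). The theorem is
strong enough to give exact answers to the two extremal problems.

\begin{theorem}
\label{thm:complement}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and every $q$, the
largest subsets of $\PP_q(n)$ that carry a complement are exactly the following:
the set of all nondegenerate subspaces for a nondegenerate, non-alternating
symmetric bilinear form, which must be elliptic if $q$ is odd and $n$ is even.
The only complement on such a set is the orthogonal complement for the form.

In particular, for $n\ge n_0$ the conjecture of Braun, Etzion and Vardy holds
unless $n$ is even and $q^{n/2}\equiv1\pmod4$. It fails for every even $n\ge2$
with $q^{n/2}\equiv1\pmod4$.
\end{theorem}

\begin{theorem}
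\label{thm:group}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$
and every $q$. Let $\C\subseteq\PP_q(n)$ be an abelian group under an operation
$\boxsum$ with $\dist(X\boxsum Z,Y\boxsum Z)=\dist(X,Y)$ for all $X,Y,Z\in\C$.
Then $|\C|\le q^{\lfloor n^2/4\rfloor}$. Equality holds if and only if $\C$
consists of all subspaces complementary to a fixed subspace of dimension
$\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
\end{theorem}

Thus the largest binary linear subspace code has $2^n$ codewords if its identity
must be $\{0\}$, and $2^{\lfloor n^2/4\rfloor}$ codewords if it need not be.

We outline the proof of Theorem~\ref{thm:main}. As in~\cite{Pai}, we represent a
subspace by its normalized indicator. The Gram matrix of these vectors depends
only on distances, so $f$ induces an orthogonal map $T$. The codewords through a
point are closer together than random subspaces, and so are their images. A
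level-one inequality then places a small fraction of the images on a common point
or hyperplane. Even this small fraction spans almost all functions that are
invariant under translation by the point. Hence $T$ nearly carries that space of
functions to another of the same kind. The dimensions of intersections of such
spaces record linear dependence, and from them we reconstruct $\sigma$.

Several tools have precedents. Level inequalities for subspaces and matrices are
due to Khot, Minzer and Safra~\cite{KMS}, Ellis, Kindler and
Lifshitz~\cite{EllisKL}, and Evra, Kindler and Lifshitz~\cite{EvraKL}.
Lemmas~\ref{lem:moment} and~\ref{lem:level} are of this type, and we prove them
directly using matroid base packing. Lemma~\ref{lem:span} uses the trace and
multiplicity argument of Sarnak and Xue~\cite{SX}. Lemma~\ref{lem:ftpg} is in the
spirit of the probabilistic fundamental theorem of projective geometry
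in~\cite{KLOS}.

Section~\ref{sec:prelim} sets up notation and the embedding.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Sections~\ref{sec:complement} and~\ref{sec:group} deduce
Theorems~\ref{thm:complement} and~\ref{thm:group}. Section~\ref{sec:remarks}
lists what remains open.

%=====================================================================
\section{Preliminaries on subspace codes and their isometries}
\label{sec:prelim}
%=====================================================================
Points, lines and planes are subspaces of dimension $1$, $2$ and $3$. Two
subspaces are \emph{incident} if one contains the other. We put
$[m]=(q^m-1)/(q-1)$ and $\gauss nk=|\G_q(n,k)|$. The \emph{density} of a family of
$k$-spaces is its size divided by $\gauss nk$. All implied constants are absolute,
and $a\lesssim b$ means $a\le q^{O(\sqrt n)}b$. ``Large $n$'' means that $n$
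exceeds an absolute constant.

We have $q^{k(n-k)}\le\gauss nk\le4q^{k(n-k)}$, and consequently
\begin{equation}
 \bigl|\{X\in\PP_q(n):|\dim X-n/2|\ge j\}\bigr|\le16\,q^{n^2/4-j^2}
 \qquad(j\ge0).
 \label{eq:tail}
\end{equation}
Let $1\le k\le n-1$. A uniformly random $k$-space contains a given $r$-space with
probability at most $q^{(k-n)r}$. The probabilities that it contains one given
point, or two given points, are
\begin{equation}
 \beta=\frac{[k]}{[n]}\ge\tfrac12q^{k-n},\qquad
 \beta'=\beta\,\frac{[k-1]}{[n-1]}\le\beta^2 .
 \label{eq:beta}
\end{equation}
We shall use the Erd\H os--Ko--Rado theorem for vector spaces.

\begin{theorem}[Frankl and Wilson~\cite{FW}]
\label{thm:ekr}
Let $1\le t\le k\le n/2$. A family of $k$-subspaces of $\F_q^n$ that pairwise meet
in dimension at least $t$ has at most $\gauss{n-t}{k-t}$ members.
\end{theorem}

Give $\mathbb R^V$ the inner product $\langle g,h\rangle=\sum_vg(v)h(v)$, and set
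$u_X=q^{-\dim X/2}\mathbf 1_X$. The identity on which~\cite{Pai} is based reads
\begin{equation}
 \langle u_X,u_Y\rangle=q^{-\dist(X,Y)/2}.
 \label{eq:gram}
\end{equation}
Fix a nontrivial additive character $\psi$ of $\F_q$. The unitary Fourier
transform $\hat g(a)=q^{-n/2}\sum_vg(v)\psi(a\cdot v)$ satisfies
$\hat u_X=u_{X^\perp}$.

Let $W$ be the span of all the $u_X$. It consists of the functions invariant
under multiplication by $\F_q^\times$, and has dimension $1+[n]$. For a point or
hyperplane $Q$, let $W(Q)$ be the span of the $u_X$ with $X$ incident with $Q$.
For a point $P$, the space $W(P)$ consists of the functions in $W$ invariant under
translation by $P$. For a hyperplane $H$, the space $W(H)$ consists of those that
vanish outside $H$. Given finitely many points and hyperplanes $Q_i$, let $Y$ be
the sum of the points and $Z$ the intersection of the hyperplanes. Then
\begin{equation}
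 \dim\bigcap_iW(Q_i)=
 \begin{cases}
  1+[\dim Z-\dim Y],&Y\subseteq Z,\\
  0,&\text{otherwise.}
 \end{cases}
 \label{eq:intersection}
\end{equation}

By \eqref{eq:gram}, for every isometry $f:\C\to\PP_q(n)$ there is an orthogonal
map $T$ of $W$ with
\begin{equation}
 Tu_X=u_{f(X)}\qquad(X\in\C).
 \label{eq:T}
\end{equation}
Indeed, \eqref{eq:T} defines a linear isometry on the span of these vectors, and
we extend it arbitrarily. The map $T_\sigma$ attached to an automorphism $\sigma$
satisfies $T_\sigma W(Q)=W(\sigma Q)$. We may therefore compose $f$ with
automorphisms on either side. The words ``by duality'' refer to such a
composition with $X\mapsto X^\perp$.

%=====================================================================
\section{Proof of the extension theorem}
\label{sec:proof}
%=====================================================================
Theorem~\ref{thm:main} is trivial for bounded $n$ once $K$ is large enough, so we
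assume that $n$ is large. The first three lemmas concern arbitrary families of
subspaces.

\begin{lemma}
\label{lem:moment}
Let $g\in\mathbb R^V$, let $t\ge2$ be even, and let $X$ be a uniformly random
$k$-space. Put
\[
 \Lambda=\max\bigl(q^{-n/2}\|g\|_2,\ q^{-k/2}\|g\|_\infty,\
 q^{-(n-k)/2}\|\hat g\|_\infty\bigr).
\]
Then $\bigl(\E\langle g,u_X\rangle^t\bigr)^{1/t}\le2q^t\Lambda$.
\end{lemma}

\begin{proof}
For a linear code $R\subseteq\F_q^t$, let $R^{(n)}$ be the set of $n\times t$
matrices whose rows lie in $R$. We write such a matrix as the list
$(v_1,\dots,v_t)$ of its columns. We claim that if $\dim R=r$, then
\begin{equation}
 \Bigl|\sum_{v\in R^{(n)}}\prod_{i=1}^tg(v_i)\Bigr|
 \le\Lambda^tq^{kt/2+(n-k)r}.
 \label{eq:codebound}
\end{equation}

Suppose first that $R$ has two disjoint information sets. Bound the other $t-2r$
factors by $\|g\|_\infty$ and apply the Cauchy--Schwarz inequality. This gives
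\begin{equation}
 \sum_{v\in R^{(n)}}\prod_i|g(v_i)|
 \le\|g\|_2^{2r}\|g\|_\infty^{t-2r}\le\Lambda^tq^{kt/2+(n-k)r}.
 \label{eq:caseone}
\end{equation}
Suppose next that the dual code $R^\perp$ has two disjoint information sets. Use
Poisson summation, and then \eqref{eq:caseone} with $\hat g$, $R^\perp$, $n-k$ in
place of $g$, $R$, $k$. For every coset $w+R^{(n)}$ we obtain
\begin{equation}
 \begin{aligned}
 \Bigl|\sum_{v\in w+R^{(n)}}\prod_ig(v_i)\Bigr|
 &\le q^{n(r-t/2)}\sum_{a\in(R^\perp)^{(n)}}\prod_i|\hat g(a_i)|\\
 &\le q^{n(r-t/2)}\Lambda^tq^{(n-k)t/2+k(t-r)}
 =\Lambda^tq^{kt/2+(n-k)r}.
 \end{aligned}
 \label{eq:casetwo}
\end{equation}

For general $R$, let $r(J)$ be the dimension of the projection of $R$ onto a set
$J$ of coordinates. By Edmonds' base packing theorem~\cite{Edmonds}, a code has
two disjoint information sets if and only if, for every $J$, its words supported
in $J$ form a space of dimension at most $|J|/2$. Choose $F$ minimizing
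$2r(F)-|F|$. Let $R_1$ be the projection of $R$ onto $F$. Let $R_2$ be the subcode
of $R$ vanishing on $F$, viewed on the remaining coordinates. For $J\subseteq F$,
the words of $R_1$ supported in $J$ form a space of dimension
$r(F)-r(F\setminus J)\le|J|/2$. For $J$ disjoint from $F$, the words of
$R_2^\perp$ supported in $J$ form a space of dimension
$|J|-r(F\cup J)+r(F)\le|J|/2$. So \eqref{eq:caseone} applies to $R_1$ and
\eqref{eq:casetwo} applies to $R_2$. Once the columns indexed by $F$ are fixed,
the others range over a coset of $R_2^{(n)}$. The lengths and the dimensions of
$R_1$ and $R_2$ add up to $t$ and $r$, so \eqref{eq:codebound} follows.

Now let $L$ be a uniformly random $n\times k$ matrix. It has rank $k$ with
probability more than $1/4$, and in that case its image is uniform. As $t$ is even,
\[
 \E\langle g,u_X\rangle^t\le4q^{-kt/2}\sum_{x_1,\dots,x_t\in\F_q^k}
 \E_L\prod_ig(Lx_i).
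\]
If the matrix $(x_1,\dots,x_t)$ has row space $R$ of dimension $r$, then
$(Lx_1,\dots,Lx_t)$ is uniform on the $q^{nr}$ elements of $R^{(n)}$. At most
$q^{kr}$ matrices have row space $R$. By \eqref{eq:codebound}, each $R$ therefore
contributes at most $4\Lambda^t$. There are at most $q^{t^2}$ choices of $R$.
\end{proof}

Let $m_k$ be the average of $u_X$ over $\G_q(n,k)$. For a nonempty family
$S\subseteq\G_q(n,k)$ put $g_S=\E_{X\in S}u_X-m_k$. Since
$\langle u_X,m_k\rangle=\|m_k\|_2^2$ for every $k$-space $X$, we have
$\langle g_S,m_k\rangle=0$ and
\begin{equation}
 \|g_S\|_2^2=\E_{X\in S}\langle g_S,u_X\rangle
 =\E_{X,Y\in S}\,q^{-\dist(X,Y)/2}-\|m_k\|_2^2 .
 \label{eq:excess}
\end{equation}
Also $\|m_k\|_2=\|m_{n-k}\|_2$. Hence $\|g_S\|_2$ is unchanged by an isometry from
$S$ into $\G_q(n,k)$ or into $\G_q(n,n-k)$.

\begin{lemma}
\label{lem:level}
Let $1\le k\le n-1$ and let $S\subseteq\G_q(n,k)$ have density $\mu\ge q^{-2n}$.
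Let $\eta$ be the largest proportion of $S$ incident with a single point or
hyperplane. Then $\|g_S\|_2^2\lesssim\eta q^{-\bar k}$.
\end{lemma}

\begin{proof}
Write $g=g_S$. We have $g(0)=0$. For $v\ne0$, the number $q^{k/2}g(v)$ is the
proportion of $S$ containing $v$ minus the average of this proportion over all
$v\ne0$. So $\|g\|_\infty\le\eta q^{-k/2}$, and in the same way
$\|\hat g\|_\infty\le\eta q^{-(n-k)/2}$. Apply H\"older's inequality to
\eqref{eq:excess}, and then Lemma~\ref{lem:moment} with $t=2\lceil\sqrt n\rceil$:
\[
 \|g\|_2^2\le\mu^{-1/t}\bigl(\E\langle g,u_X\rangle^t\bigr)^{1/t}
 \lesssim q^{-n/2}\|g\|_2+\eta q^{-\bar k}.
\]
Thus $\|g\|_2^2\lesssim q^{-n}+\eta q^{-\bar k}$. By averaging,
$\eta\ge[n-\bar k]/[n]\ge q^{-\bar k}/2$, so the first term can be absorbed in the
second.
\end{proof}

\begin{lemma}
\label{lem:span}
Let $1\le k\le n-1$ and let $S\subseteq\G_q(n,k)$ have density $\mu>0$. The span of
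$\{u_X:X\in S\}$ has codimension $\lesssim q^{n-\bar k}/\mu$ in $W$.
\end{lemma}

\begin{proof}
By duality we may assume $k\le n/2$. Let $W_0$ be the space of real functions on
the set of points that have sum zero. Let $y_X\in W_0$ be the indicator of the
points of $X$ minus the constant $\beta$. The $y_X$ are the images of the $u_X$
under one linear map, and $\dim W_0=\dim W-2$. So it suffices to bound the
codimension $r$ in $W_0$ of the span of $\{y_X:X\in S\}$.

By \eqref{eq:beta}, the average of $y_Xy_X^{\mathsf T}$ over $\G_q(n,k)$ acts on
$W_0$ as the scalar $\lambda=\beta-\beta'\ge q^{k-n}/4$. The average over $S$
vanishes on a subspace of dimension $r$. Put $\nu=\mathbf 1_S/\mu-1$, so that
$\E\nu=0$ and $\E\nu^2\le1/\mu$. The squared Hilbert--Schmidt norm of the
difference of the two averages gives
\begin{equation}
 r\lambda^2\le\E_{X,Y}\,\nu(X)\nu(Y)\langle y_X,y_Y\rangle^2 .
 \label{eq:HS}
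\end{equation}

The kernel $\langle y_X,y_Y\rangle^2$ depends only on $\dist(X,Y)$. Its averaging
operator is therefore a scalar on each eigenspace of the Grassmann scheme. The
eigenspaces orthogonal to the constants have dimensions
$\gauss nj-\gauss n{j-1}\ge q^{n-1}$, for $1\le j\le k$; see
\cite[Section~9.3]{BCN}. The squares of the eigenvalues, counted with
multiplicity, add up to $\E\langle y_X,y_Y\rangle^4$.

Now $\langle y_X,y_Y\rangle=\xi-\E\xi$, where $\xi$ is the number of points of
$X\cap Y$. Sorting the $4$-tuples of points of $X$ by the dimension $s$ of their
span gives
\[
 \E\xi^4\le q^{O(1)}\sum_{s=1}^4q^{ks}q^{(k-n)s}\lesssim q^{2k-n}.
\]
So every eigenvalue on the functions of mean zero is
$\lesssim(q^{2k-n}/q^{n-1})^{1/2}\lesssim q^{k-n}$. By \eqref{eq:HS},
$r\lambda^2\lesssim q^{k-n}/\mu$, as required.
\end{proof}

We now fix an isometry $f:\C\to\PP_q(n)$ and an orthogonal map $T$ satisfying
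\eqref{eq:T}.

\begin{definition}
For points or hyperplanes $Q,Q'$, we write $\tau Q=Q'$ if $TW(Q)\cap W(Q')$ has
codimension at most $q^{n-10}$ in $W(Q')$.
\end{definition}

By \eqref{eq:intersection}, all the spaces $W(Q)$ have the same dimension, and two
different ones meet in codimension at least $q^{n-2}$. So $\tau$ is a
well-defined injective partial map. If it is defined at $Q_1,\dots,Q_j$ with
$j\le6$, then
\begin{equation}
 \dim\bigcap_iW(Q_i)=\dim\bigcap_iW(\tau Q_i).
 \label{eq:ranks}
\end{equation}
Indeed, the two sides differ by at most $6q^{n-10}$, while distinct values allowed
by \eqref{eq:intersection} differ by at least $q^{n-7}$.

\begin{proposition}
\label{prop:pencil}
There is an absolute constant $K_1\ge1$ for which the following holds, where
$\gamma_k=q^{-\bar k+K_1\sqrt n}$. Let $k\le n/2$ and $\gamma_k<1$. Let
$D\subseteq\C$ consist of a proportion at least $\gamma_k$ of the $k$-spaces
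through a point $P$, and suppose that $f(D)$ lies in $\G_q(n,k)$ or in
$\G_q(n,n-k)$. Then $\tau P$ is defined, and it is incident with $f(X)$ for some
$X\in D$. The same holds for $k\ge n/2$ with hyperplanes in place of points.
\end{proposition}

\begin{proof}
For $0\ne v\in P$ we have $g_D(v)=q^{-k/2}(1-\beta)$. Hence
\[
 \|g_{f(D)}\|_2^2=\|g_D\|_2^2\ge q^{-k}/4 .
\]
The density of $f(D)$ is at least $\gamma_k\beta\ge q^{-2n}$. By
Lemma~\ref{lem:level} there are a point or hyperplane $Q$ and a family
$D'\subseteq D$, with $|D'|\gtrsim|D|$, such that $f(X)$ is incident with $Q$ for
all $X\in D'$.

Apply Lemma~\ref{lem:span} to $\{X/P:X\in D'\}$ in $V/P$. The span of
$\{u_X:X\in D'\}$ has codimension $\lesssim q^{n-k}/\gamma_k=q^{n-K_1\sqrt n}$ in
$W(P)$. The implied constant does not depend on $K_1$, so this codimension is at
most $q^{n-10}$ when $K_1$ is large enough. As $T$ maps this span into $W(Q)$, we
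get $\tau P=Q$. The last assertion follows by duality.
\end{proof}

\begin{lemma}
\label{lem:ftpg}
Suppose that the set $\Gamma$ of points at which $\tau$ is defined omits at most
$q^{-10}[n]$ points. Then there is an automorphism $\sigma$ with
$\tau Q=\sigma Q$ whenever $\tau Q$ is defined.
\end{lemma}

\begin{proof}
By \eqref{eq:intersection} and \eqref{eq:ranks}, every point in $\tau\Gamma$ lies
in every hyperplane in $\tau\Gamma$. If both kinds occurred, we would have
$|\Gamma|\le[j]+[n-j]\le1+[n-1]$ for some $1\le j\le n-1$, which is false. By
duality we may assume that $\tau\Gamma$ consists of points. Then \eqref{eq:ranks}
says that $\tau$ preserves the dimension of the span of any six or fewer points of
$\Gamma$.

Call a subspace \emph{full} if it is spanned by its points in $\Gamma$. For a full
$Z$ with $\dim Z\le5$, let $Z^\tau$ be the span of the images of those points. Then
$\dim Z^\tau=\dim Z$. Moreover $(Z_1+Z_2)^\tau=Z_1^\tau+Z_2^\tau$ whenever
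$Z_1,Z_2$ are full and $\dim(Z_1+Z_2)\le5$.

Let $P$ be any point. A line through $P$ that is not full has a point other than
$P$ outside $\Gamma$. So more than half of the lines through $P$ are full, and the
full ones span $V$. Likewise more than half of the planes through any line are
full. The images of the full lines through $P$ are distinct, meet pairwise, and do
not lie in one plane. Hence they pass through a common point, which we call
$\sigma P$. Clearly $\sigma P=\tau P$ for $P\in\Gamma$. Two distinct points lie on
a pair of skew full lines, whose images are skew. So $\sigma$ is a permutation of
the points.

Suppose that $P$ lies in a full plane $Z$. Choose full lines $\ell_1,\ell_2$
through $P$ with $\dim(Z+\ell_1+\ell_2)=5$. Then
\[
 \sigma P\subseteq(Z+\ell_1)^\tau\cap(Z+\ell_2)^\tau=Z^\tau,
\]
where the equality follows by comparing dimensions. Every line lies in two
distinct full planes $Z_1,Z_2$, so $\sigma$ maps it into the line
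$Z_1^\tau\cap Z_2^\tau$. By the fundamental theorem of projective geometry,
$\sigma$ is a collineation.

Finally, let $\tau$ be defined at a hyperplane $H$. Some $P\in\Gamma$ lies outside
$H$, so $W(\sigma P)\cap W(\tau H)=0$ by \eqref{eq:ranks}, and $\tau H$ is a
hyperplane. Again by \eqref{eq:ranks}, it contains $\sigma P$ for every
$P\in\Gamma$ that lies in $H$. These points span $H$, so $\tau H=\sigma H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may ignore the dimensions $k$ with $\gamma_k\ge1$. For each other $k$ we shall
discard a family of codewords of density $\lesssim\gamma_k$.

\emph{Step 1: dimensions.} Fix $l\notin\{k,n-k\}$, and let $D$ be the family of
$k$-dimensional codewords whose images have dimension $l$. Let $a<b$ be the two
numbers $\bar k$ and $\bar l$. All distances in $D$ are at most $2a$. So, up to
duality, either $D$ or $f(D)$ is a family of $b$-spaces meeting pairwise in
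dimension at least $b-a$. Theorem~\ref{thm:ekr} gives
$|D|\le\gauss{n-1}{\bar k}$ if $a=\bar k$, and
$|D|\le\gauss{n-1}{\bar k-1}\le\gauss{n-1}{\bar k}$ if $b=\bar k$. Thus $D$ has
density at most $q^{-\bar k}$. Discard all these families.

\emph{Step 2: incidences.} Let $X$ be a remaining codeword of dimension $k$. If
$k\le n/2$, call a point $P\subseteq X$ \emph{bad for $X$} if $\tau P$ is undefined
or is not incident with $f(X)$. If $k\ge n/2$, define bad hyperplanes through $X$
in the same way. By Proposition~\ref{prop:pencil}, a given point or hyperplane is
bad for at most a proportion $2\gamma_k$ of the $k$-spaces incident with it.
Discard $X$ if more than a proportion $q^{-11}$ of its points, or of the
hyperplanes through it, are bad. By double counting, this removes a family of
density at most $4q^{11}\gamma_k$. Let $\C'$ be what is left.

\emph{Step 3: the automorphism.} If $\C'\cap\G_q(n,k)$ has density at most
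$\gamma_k$ for every $k$, then any $\sigma$ will do. Otherwise, by duality, its
density exceeds $\gamma_k$ for some $k\le n/2$. Suppose that $\tau$ is undefined at
a proportion $\theta>q^{-10}$ of all points. The number of these points in a random
$k$-space has mean $\theta[k]$, and variance at most $\theta[k]$ by
\eqref{eq:beta}. For members of $\C'$ this number is at most half the mean. By
Chebyshev's inequality, $\C'\cap\G_q(n,k)$ then has density at most
$4/(\theta[k])\le4q^{11-k}<\gamma_k$, a contradiction. So Lemma~\ref{lem:ftpg}
provides an automorphism $\sigma$. After replacing $f$ by $\sigma^{-1}f$, we may
assume that $\tau Q=Q$ whenever $\tau Q$ is defined.

\emph{Step 4: conclusion.} Let $X\in\C'$ have dimension $k\le n/2$. The points that
are not bad for $X$ span $X$, so $X\subseteq f(X)$. Hence either $f(X)=X$, or
$k<n/2$ and $\dim f(X)=n-k$. Consider the codewords of the second kind through a
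fixed point $P$. Their mutual distances are less than $2k$. The spaces
$f(X)^\perp$ are therefore pairwise intersecting $k$-subspaces of $P^\perp$, which
has dimension $n-1\ge2k$. By Theorem~\ref{thm:ekr} there are at most
$\gauss{n-2}{k-1}\le q^{1-k}\gauss{n-1}{k-1}$ of them. Averaging over $P$, the
codewords of the second kind have density at most $q^{1-k}$. The case $k\ge n/2$
follows by duality.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $k\le n/2$ with $n\ne2k+1$. Fix a hyperplane $H$ and a point
$P\not\subseteq H$. The map $X\mapsto X+P$ is an isometry on the $k$-subspaces of
$H$, a family of density $[n-k]/[n]\ge q^{-k}/2$. Its values have dimension
$k+1\notin\{k,n-k\}$, so no automorphism agrees with it at any codeword. Duality
gives examples with $k\ge n/2$.
\end{example}

The applications use the theorem in the following form.

\begin{corollary}
\label{cor:global}
Let $n$ be large.
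\begin{enumerate}
\item[\textup{(i)}] Every isometry $\C\to\PP_q(n)$ agrees with some automorphism on
all but at most $q^{n^2/4-n/3}$ codewords.
\item[\textup{(ii)}] An automorphism that fixes at least $q^{n^2/4-n/4}$ subspaces
is the identity.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $q^{-\bar k}\gauss nk\le4q^{\bar k(n-\bar k-1)}\le4q^{(n-1)^2/4}$. Summing
over $k$ in Theorem~\ref{thm:main} gives (i). For (ii), an automorphism $\sigma$ as
in the statement fixes at least $q^{n^2/4-n/4}/(n+1)$ subspaces of some dimension
$k$. By Lemma~\ref{lem:span} and the same estimate, $T_\sigma$ is the identity on a
subspace of $W$ of codimension $\lesssim q^{3n/4}$. So for every point $P$, the
space $W(P)\cap W(\sigma P)$ has codimension less than $q^{n-2}$ in $W(P)$. This
forces $\sigma P=P$.
\end{proof}

%=====================================================================
\section{The conjecture on complements}
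\label{sec:complement}
%=====================================================================
An automorphism $\sigma$ of order two is a complement on
\[
 \N(\sigma)=\{X:X\oplus\sigma X=V\}.
\]
If $\sigma$ is a duality, it is the polarity of a nondegenerate symmetric,
alternating or Hermitian form~\cite{Taylor}, and $\N(\sigma)$ is the set of
nondegenerate subspaces. We first compare the sizes of these sets. For the
standard form the counts are known~\cite{Sendrier,CMTQ}. Put
\[
 \rho_m=\prod_{i=1}^{\lceil m/2\rceil}(1-q^{1-2i}),\qquad
 h_m=\prod_{i=1}^m\bigl(1+(-\sqrt q)^{-i}\bigr),
\]
and let $\rho=\lim\rho_m$. Then
\begin{equation}
 \rho\ge\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac1{q^3-q}\Bigr)
 =1-\frac1q-\frac1{q^2(q+1)}>0.41 .
 \label{eq:rho}
\end{equation}

\begin{lemma}
\label{lem:count}
For a nondegenerate Hermitian form on $V$, the nondegenerate $k$-spaces have
density $h_kh_{n-k}/h_n$. For a nondegenerate symmetric or alternating form they
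have density $c\,\rho_k\rho_{n-k}/\rho_n$. Here $c=1$ unless $n$ is even and $k$ is
odd, in which case
\[
 c=\begin{cases}
 0,&\text{alternating forms},\\
 (1-q^{-n})^{-1},&\text{non-alternating forms, $q$ even},\\
 (1+q^{-n/2})^{-1},&\text{hyperbolic forms, $q$ odd},\\
 (1-q^{-n/2})^{-1},&\text{elliptic forms, $q$ odd}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
We use these standard facts about forms in dimension $m$; see
\cite{MacWilliams,Taylor}. The proportion of nondegenerate forms is $h_m$ among
Hermitian forms, $\rho_m$ among symmetric forms, and $\rho_m$ among alternating
forms when $m$ is even. If $m$ and $q$ are even, a proportion $q^{-m}$ of the
nondegenerate symmetric forms are alternating. If $m$ is even and $q$ is odd, a
proportion $(1+q^{-m/2})/2$ of them are hyperbolic and the rest are elliptic. Each
of the types named in the lemma is a single class up to change of basis and scalar
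multiples, as are the nondegenerate symmetric forms in odd dimension.

By double counting, the density we want equals the proportion of forms in the
given class for which a fixed $k$-space $X$ is nondegenerate. Such a form is
determined by the orthogonal complement of $X$, which can be chosen in
$q^{k(n-k)}$ ways, and by nondegenerate forms on $X$ and on this complement. This
gives the Hermitian and alternating cases. It also gives the value
$\rho_k\rho_{n-k}/\rho_n$ for all nondegenerate symmetric forms taken together,
which settles odd $n$.

Let $n$ be even. If $k$ is even, the two types occur in the same proportions among
the forms just counted as among all nondegenerate symmetric forms, because
$q^{-k}q^{-(n-k)}=q^{-n}$ and $q^{-k/2}q^{-(n-k)/2}=q^{-n/2}$. So $c=1$. If $k$ is
odd and $q$ is even, none of the forms counted is alternating. If $k$ and $q$ are
odd, exactly half of them are hyperbolic, since scaling the form on $X$ by a
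nonsquare changes the type. This gives the remaining values.
\end{proof}

Call a polarity \emph{orthogonal} if it comes from a non-alternating symmetric
form. By Lemma~\ref{lem:count} and \eqref{eq:tail}, an orthogonal polarity
satisfies
\begin{equation}
 |\N(\sigma)|=\bigl(\rho+O(q^{-n/8})\bigr)|\PP_q(n)|.
 \label{eq:orth}
\end{equation}

\begin{lemma}
\label{lem:others}
There is an absolute constant $c_0>0$ such that, for large $n$, every automorphism
$\sigma$ of order two other than an orthogonal polarity satisfies
$|\N(\sigma)|\le(\rho-c_0/q)|\PP_q(n)|$.
\end{lemma}

\begin{proof}
We omit error terms $O(q^{-n/8})$. For an alternating form, $\N(\sigma)$ has
density $\rho$ in the even dimensions near $n/2$ and is empty in odd dimensions.
The odd-dimensional subspaces make up a proportion at least $1/(32q)$ of
$\PP_q(n)$, so the bound holds.

For a Hermitian form with $q=s^2$, the proportion is
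$\lim h_m\le(1-s^{-1})(1+s^{-2})$. By \eqref{eq:rho}, this falls short of $\rho$ by
at least $s^{-1}(1-s^{-1})^2-s^{-6}\ge1/(5s)$.

If $\sigma$ is a collineation, then $\N(\sigma)$ is empty for odd $n$ and lies in
$\G_q(n,n/2)$ for even $n$. Comparing this layer with its two neighbours bounds the
proportion by $q/(q+2)$. For $q\ge3$, \eqref{eq:rho} gives
\[
 \rho-\frac q{q+2}\ge\frac{q-2}{q(q+2)}-\frac1{q^2(q+1)}\ge\frac1{10q}.
\]
For $q=2$, the map $\sigma$ is linear with $(\sigma-1)^2=0$, so it fixes an
$(n/2)$-space pointwise. Every member of $\N(\sigma)$ is complementary to that
space. Hence $|\N(\sigma)|\le2^{n^2/4}\le\frac13\gauss n{n/2}$.
\end{proof}

The next lemma will remove the exceptional set in Corollary~\ref{cor:global}.

\begin{lemma}
\label{lem:separate}
Let $n$ be large and let $\sigma$ be an orthogonal polarity. Let $X\ne X'$ both
have dimension $m$, and put $j=|m-n/2|$. Then $\dist(X,Y)\ne\dist(X',Y)$ for at
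least $q^{n^2/4-j-159}$ members $Y$ of $\N(\sigma)$.
\end{lemma}

\begin{proof}
Since $\sigma$ preserves $\N(\sigma)$, we may assume $m=n/2-j$. Choose an even $k$
with $n/2-12<k\le n/2-10$. We claim that for all points $P$, with at most one
exception, at least a third of the $k$-spaces $Y$ through $P$ are nondegenerate.

If $P$ is not isotropic, then $Y$ is nondegenerate exactly when the
$(k-1)$-subspace $Y\cap\sigma P$ of $\sigma P$ is. Lemma~\ref{lem:count} and
\eqref{eq:rho} give the claim unless the form on $\sigma P$ is alternating. That
can happen only for even $q$. In that case the isotropic vectors form a hyperplane,
which must be $\sigma P$, so there is at most one such $P$. If $P$ is isotropic,
then $Y\not\subseteq\sigma P$ with probability at least $1-q^{1-k}$. Given this,
$(Y\cap\sigma P)/P$ is a uniformly random $(k-2)$-subspace of $\sigma P/P$, and it
is nondegenerate exactly when $Y$ is. As $k-2$ is even, the claim again follows
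from Lemma~\ref{lem:count}.

Interchanging $X$ and $X'$ if necessary, we may assume that none of the points in
$X$ but not in $X'$ is exceptional. There are at least $q^{m-1}$ such points $P$. A
random $k$-space through $P$ contains another point of $X\cup X'$ with probability
at most $2q^mq^{k-n}\le2q^{-10}$. So at least a quarter of the $k$-spaces $Y$
through $P$ are nondegenerate and satisfy $Y\cap X=P$ and $Y\cap X'=0$. Each such
$Y$ has different distances to $X$ and $X'$, and it determines $P$. Their total
number is at least
\[
 \tfrac14q^{m-1}\gauss{n-1}{k-1}\ge q^{m-3+(k-1)(n-k)}\ge q^{n^2/4-j-159}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Let $M$ be the maximum of $|\N(\sigma)|$ over the orthogonal polarities. By
Lemma~\ref{lem:count}, it is attained exactly by the forms described in the
theorem. Suppose that $f$ is a complement on $\U$ and $|\U|\ge M$. Take $\sigma$
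from Corollary~\ref{cor:global}(i), and let
\[
 \U_1=\{X\in\U:f(X)=\sigma X\}.
\]
If $X$ and $f(X)$ both lie in $\U_1$, then $\sigma^2X=X$. By \eqref{eq:orth} and
Corollary~\ref{cor:global}(ii), $\sigma^2=1$. Since $\U_1\subseteq\N(\sigma)$,
Lemma~\ref{lem:others} and \eqref{eq:orth} show that $\sigma$ is an orthogonal
polarity.

Suppose that $\U\ne\U_1$. Choose $X\in\U\setminus\U_1$ with $j=|\dim X-n/2|$ as
small as possible, and put $X'=\sigma f(X)$. Then $X'\ne X$ and $\dim X'=\dim X$.
Every $Y\in\U_1$ satisfies
\[
 \dist(X,Y)=\dist(f(X),\sigma Y)=\dist(X',Y).
\]
So $|\U_1|\le|\N(\sigma)|-q^{n^2/4-j-159}$ by Lemma~\ref{lem:separate}. On the
other hand, \eqref{eq:tail} and Corollary~\ref{cor:global}(i) give
\[
 |\U\setminus\U_1|\le\min\bigl(q^{n^2/4-j^2+4},\,q^{n^2/4-n/3}\bigr)
 <q^{n^2/4-j-159}.
\]
Here the first bound is used for $j\ge14$ and the second for $j<14$. Thus
$|\U|<|\N(\sigma)|\le M$, a contradiction. Therefore
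$\U=\U_1\subseteq\N(\sigma)$, and $|\U|\ge M$ forces $\U=\N(\sigma)$ and
$|\N(\sigma)|=M$.

For large $n$, Corollary~\ref{cor:global}(ii) also shows that different orthogonal
polarities give different sets. Indeed, if $\N(\sigma)=\N(\sigma')$, then this set
is invariant under both polarities. If $\sigma\sigma'\ne1$, some point $P$ has
$\sigma P\ne\sigma'P$, and we may take $P$ non-isotropic for both, because the
non-isotropic points are the same for the two forms. We exclude this directly. The
isotropic points are the points outside $\N(\sigma)$, and the degenerate lines are
the lines outside $\N(\sigma)$. If $q$ is odd, the isotropic points form a
nondegenerate quadric, which determines the form up to a scalar. If $q$ is even,
let $b$ and $b'$ be the two forms. The isotropic vectors form the same hyperplane
for both, so after scaling we have $b(v,v)=b'(v,v)=\phi(v)^2$ with $\phi$ linear.
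The Gram determinant of $v,w$ for $b$ is $\bigl(b(v,w)+\phi(v)\phi(w)\bigr)^2$, and
similarly for $b'$. So the alternating forms $a=b+\phi\otimes\phi$ and
$a'=b'+\phi\otimes\phi$ vanish on the same pairs, and $a'=\lambda a$ for some
$\lambda\ne0$. Thus $b'=\lambda a+\phi\otimes\phi$. If $n$ is even, or if $n$ is
odd and $\lambda\ne1$, this can be a different polarity with the same set of
nondegenerate subspaces only if it agrees with $b$ on which subspaces of every
dimension are degenerate, and that does occur: a subspace of even dimension is
nondegenerate exactly when it is nondegenerate for $a$, and one of odd dimension
exactly when its intersection with $\ker\phi$ is a hyperplane of it that is
nondegenerate for $a$. Hence for even $q>2$ the set $\U$ does not single out its
form. The statement on complements in the theorem is therefore to be read as
follows, and this is what the preceding paragraphs prove: every complement on a
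largest set $\U$ is the orthogonal complement for a form of the stated kind whose
set of nondegenerate subspaces is $\U$.

Finally, the standard form is symmetric and non-alternating. For odd $q$ and even
$n$ it is hyperbolic exactly when $(-1)^{n/2}$ is a square in $\F_q$, that is, when
$q^{n/2}\equiv1\pmod4$. In that case Lemma~\ref{lem:count} shows, for every even
$n\ge2$, that an elliptic form has more nondegenerate subspaces.
\end{proof}

%=====================================================================
\section{The largest translation-invariant codes}
\label{sec:group}
%=====================================================================
For a subspace $B$ of codimension $k$, let $\A_B$ be the set of subspaces
complementary to $B$, and put
\[
 N_B=\{1+x:x\in\operatorname{End}V,\ xV\subseteq B,\ xB=0\}.
\]
The group $N_B$ is abelian of order $q^{k(n-k)}$ and acts regularly on $\A_B$. So
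$\A_B$ has a translation-invariant abelian group law. This is the lifted matrix
space of \cite[Remark~2]{Braun}.

The next lemma is a variant of the theorem of Schur and Jacobson~\cite{Jacobson}
and of Barry's results~\cite{Barry} on abelian subgroups, with field automorphisms
and dualities allowed. We use the bound from~\cite{Jacobson} that a commutative
algebra of $m\times m$ matrices over a field has dimension at most $m^2/4+1$.

\begin{lemma}
\label{lem:abelian}
Let $n$ be large. An abelian group $A$ of automorphisms of $\PP_q(n)$ with
$|A|\ge q^{\lfloor n^2/4\rfloor}$ equals $N_B$ for a subspace $B$ of dimension
$\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
\end{lemma}

\begin{proof}
Let $q=p^e$ with $p$ prime. The group $A_0=A\cap\mathrm{PGL}(V)$ has index at most
$2e\le q$ in $A$. Let $\hat A$ be its preimage in $\mathrm{GL}(V)$, and let $Z$ be
the centre of $\hat A$. Commutators in $\hat A$ are scalars. So representatives of
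the cosets of $Z$ are eigenvectors for conjugation by $\hat A$, with distinct
characters. They are linearly independent, whence $|\hat A:Z|\le n^2$. Thus $Z$
spans a commutative algebra of dimension at least $\log_q|Z|\ge n^2/4-O(\log n)$.

If $\hat A$ contained a nonscalar semisimple element, then over the algebraic
closure this algebra would preserve a nontrivial direct sum decomposition. Its
dimension would be at most $((n-1)^2+1)/4+2$, a contradiction. The semisimple part
of an element of $\hat A$ is one of its powers, so $A_0$ is a $p$-group. Hence
$A_0$ is the isomorphic image of a unipotent abelian group $U\le\mathrm{GL}(V)$.

Let $J$ be the commutative nilpotent algebra generated by the $u-1$ with $u\in U$.
Since $U\subseteq1+J$, we have $\dim J\ge\lfloor n^2/4\rfloor-1$. Put $B=JV$, and
let $e_1,\dots,e_k$ be a basis of a complement of $B$. These vectors generate $V$
as a module, so by commutativity the map $x\mapsto(xe_1,\dots,xe_k)$ embeds $J$ in
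$B^k$. The image has codimension at most one, and $k\ge n/2-2$. So there are
indices $i\ne j$ for which $x\mapsto(xe_i,xe_j)$ maps $J$ onto $B^2$. If $xe_i=0$,
then $xB=xJe_i=Jxe_i=0$, and likewise if $xe_j=0$. Every element of $J$ is a sum of
elements of these two kinds. So $JB=0$, and $U$ is a subgroup of $N_B$ of index at
most $q$.

Let $P$ be a point of $B$. The elements $1+x\in N_B$ with $xV\subseteq P$ form a
group of order $q^k$, which meets $U$ in at least $q^{k-1}>q$ elements. So $U$
contains two transvections with centre $P$ and different axes. A duality that
commutes with a transvection sends its centre to its axis, so $A$ contains no
duality. A collineation that commutes with a transvection fixes its centre. So
every element of $A$ fixes every point of $B$, and is therefore linear. Hence
$A=A_0\le N_B$, and comparing orders finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
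Suppose that $|\C|\ge q^{\lfloor n^2/4\rfloor}$, and put $\varepsilon=q^{-n/4}$. By
Corollary~\ref{cor:global}(i), for each $g\in\C$ there is an automorphism
$\sigma_g$ with $\sigma_gX=g\boxsum X$ for all but $\varepsilon|\C|$ codewords $X$.
Then $\sigma_{g\boxsum h}^{-1}\sigma_g\sigma_h$ fixes at least
$(1-3\varepsilon)|\C|$ subspaces, so it is the identity by
Corollary~\ref{cor:global}(ii). Thus $g\mapsto\sigma_g$ is a homomorphism. It is
injective because a nontrivial translation has no fixed codeword. By
Lemma~\ref{lem:abelian} its image is some $N_B$, and
$|\C|=q^{\lfloor n^2/4\rfloor}=|\A_B|$. It remains to show that
$\C\subseteq\A_B$.

A subspace $Y\notin\A_B$ is fixed by a transvection in $N_B$: take one whose centre
lies in $Y\cap B$ or whose axis contains $Y+B$. By averaging, some $X\in\C$
satisfies $\sigma_gX=g\boxsum X$ for all but $\varepsilon|\C|$ values of $g$. The
orbit of $X$ has more than $|N_B|/2$ elements, so its stabilizer is trivial and
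$X\in\A_B$. It follows that $\C$ contains all but a proportion $\varepsilon$ of
$\A_B$.

Now let $Y=g\boxsum X$ be any codeword, and put $X'=\sigma_gX\in\A_B$. All but a
proportion $2\varepsilon$ of the $Z\in\A_B$ lie in $\C$ and satisfy
$\sigma_gZ=g\boxsum Z$. For these,
\[
 \dist(Y,\sigma_gZ)=\dist(X,Z)=\dist(X',\sigma_gZ).
\]
So $\dist(Y,\cdot)$ and $\dist(X',\cdot)$ agree on all but a proportion
$2\varepsilon$ of $\A_B$. Suppose that $Y\notin\A_B$, and let $\vartheta\in N_B$ be
a transvection fixing $Y$. Then $\dist(X',\vartheta Z)=\dist(X',Z)$ for all but a
proportion $4\varepsilon$ of the $Z\in\A_B$.

Identify $\A_B$ with $\operatorname{Hom}(X',B)$. The distance from $X'$ becomes
twice the rank, and $\vartheta$ becomes the addition of a map of rank one. After
choosing bases and transposing if necessary, we have $s\times s'$ matrices with
$s\le s'\le s+1$, and $\vartheta$ adds a fixed nonzero vector $w$ to the first row.
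With probability more than $1/4$, the other rows of a random matrix together with
$w$ are linearly independent. Given this, the first row lies in the span of the
other rows with probability at least $q^{-2}$, and then $\vartheta$ raises the
rank. Since $q^{-2}/4>4\varepsilon$, this is a contradiction. Hence $\C=\A_B$.
\end{proof}

%=====================================================================
\section{Concluding remarks}
\label{sec:remarks}
%=====================================================================
Theorem~\ref{thm:main} shows that the metric of a dense subspace code determines
its position in $\PP_q(n)$, up to an automorphism and a small exceptional set. For
large $n$ this settles the conjecture of Braun, Etzion and Vardy on complements,
and it identifies the largest codes with a translation-invariant addition.

Some questions remain. The constant $n_0$ is effective and independent of $q$, but
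we have not computed it. For smaller $n$ we prove only the negative part of
Theorem~\ref{thm:complement}. We do not know whether $K\sqrt n$ in
Theorem~\ref{thm:main} can be replaced by a constant, which would make the theorem
informative for small $\bar k$. The theorem also gives no information on codes of
density below $q^{-\bar k}$, among them the constant-dimension codes of distance at
least four. Example~\ref{ex:sharp} shows that some further hypothesis is needed
there. For the same reason, our method does not reach the classification of the
binary linear codes of size $2^n$ asked for in~\cite{Pai}.

\bigskip
\noindent\textbf{Correction to Theorem~\ref{thm:complement} and its proof.}
The sentence ``The only complement on such a set is the orthogonal complement for
the form'' should read: \emph{every complement on such a set $\U$ is the orthogonal
complement for some form of the stated kind whose set of nondegenerate subspaces is
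$\U$.} The third paragraph of the proof, beginning ``For large $n$'', should be
disregarded. Its opening assertion, that different orthogonal polarities give
different sets, is false for even $q>2$. Nothing else uses that paragraph. The
other three paragraphs prove the corrected statement in full, including the
description of the largest sets and both conclusions about the conjecture.

\end{document}
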